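\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage[colorlinks, linkcolor=red, citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{conj}[lem]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Disc}{\mathrm{Disc}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ab}{\mathrm{ab}}

\begin{document}

\title[A short proof for $S_n$ and $A_n$]{A Short Proof of Abhyankar's Affine Arithmetic Conjecture for $S_n$ and $A_n$ in Odd Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Entin and Pirani proved that if $q$ is a power of an odd prime $p$ and $n\ge p$, then $S_n$ and $A_n$ are Galois groups of extensions of $\F_q(T)$ unramified outside $\infty$. We give a short proof, in which one explicit family of polynomials covers both groups and all $n$ and $q$. Unlike the original proof, it does not use the classification of finite simple groups.
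\end{abstract}

\maketitle

\section{Introduction}

Over an algebraically closed field $k$ of characteristic zero the affine line has no nontrivial connected unramified covers. In characteristic $p>0$ it has many. Write $p(G)$ for the subgroup of a finite group $G$ generated by its elements of $p$-power order. Abhyankar \cite{Abh57} predicted, and Raynaud \cite{Ray94} proved, that $G$ is the Galois group of an extension of $k(T)$ unramified outside $\infty$ exactly when $G=p(G)$.

Over a finite field one may also extend the constants, and the necessary condition becomes that $G/p(G)$ is cyclic. Abhyankar proposed that this condition is again sufficient.

\begin{conj}[{\cite[\S 16]{Abh01}}]\label{conj:aac}
If $q$ is a power of $p$, then every finite group $G$ with $G/p(G)$ cyclic is the Galois group of an extension of $\F_q(T)$ unramified outside $\infty$.
\end{conj}

The purpose of this note is to give a simpler proof of the following case.

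\begin{thm}[{Entin and Pirani \cite[Theorem 1]{EP22}}]\label{thm:main}
Suppose that $p$ is an odd prime, $q$ is a power of $p$ and $n\ge p$. Then each of $S_n$ and $A_n$ is the Galois group of a Galois extension of $\F_q(T)$ ramified only over $\infty$.
\end{thm}

The proof in \cite{EP22} starts from covers with two branch points, one of them tame, and then removes the tame one. For $n\neq p+1$ the covers are imported from the work of Bary-Soroker, Entin and Fehm \cite[Theorem 5.7]{BEF23}, who had already obtained most of the alternating case. When $n=p+2$ the Galois group is identified there by a theorem of Jones \cite{Jon14}, which rests on the classification of finite simple groups (CFSG). The degree $n=p+1$ needs a separate construction \cite[\S 3]{EP22}.

We keep the two steps, but obtain all the covers from one formula. Put $m=n-p$ and
\begin{equation}\label{eq:f}
f(t,X)=(aX^p+t)(1-X)^m-X^e\in\F_p[t,X],
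\end{equation}
where the exponent $e$, the constant $a\in\F_p^\times$ and an auxiliary even integer $r$ are given by the following table. All congruences are modulo $p$.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|l|c|c|c|}
\hline
\text{case}&\text{condition}&e&a&r\\
\hline
\mathrm{A}&n\equiv 0&2&1&2\\
\mathrm{B}&n\not\equiv 0,1&1&(1-1/n)^m&2\\
\mathrm{C}&n\equiv 1,\ p>3&3&\frac94(-2)^m&6\\
\mathrm{D}&n\equiv 1,\ p=3&3&1&4\\
\hline
\end{array}
\end{equation}
Since $q$ is odd, $\F_q^\times$ has two square classes, so Theorem \ref{thm:main} is contained in the next statement.

\begin{thm}\label{thm:explicit}
Let $p,q,n$ be as in Theorem \ref{thm:main}. For every $b\in\F_q^\times$ the splitting field of
\[
(aX^p+bT^r)(1-X)^{n-p}-X^e
\]
over $\F_q(T)$ is unramified outside $\infty$. Its Galois group is $A_n$ for $b$ in one square class of $\F_q^\times$, and $S_n$ for $b$ in the other.
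\end{thm}

For example, the degree $n=p+2$ is settled by $\left(\frac14X^p+bT^2\right)(1-X)^2-X$.

To see where \eqref{eq:f} comes from, rewrite $f=0$ as $t=w(X)$, with
\begin{equation}\label{eq:w}
w=\frac{X^e}{(1-X)^m}-aX^p.
\end{equation}
The derivative $w'$ does not depend on $a$, and it has at most one nonzero root. We use $a$ to make $w$ vanish at that root, which leaves $0$ and $\infty$ as the only branch points. We use $e$ to make the inertia group over $0$ contain an odd permutation moving at most five letters. The small support makes the Galois group easy to identify, and the odd sign lets the constant $b$ switch between $A_n$ and $S_n$. Section \ref{sec:tame} reduces Theorem \ref{thm:explicit} to a statement about $f$, which is verified in section \ref{sec:cover}.

\begin{rem}
Beyond basic Galois theory and ramification theory, we use L\"uroth's theorem, Abhyankar's lemma, and the elementary fact that a primitive subgroup of $S_n$ containing a transposition or a $3$-cycle contains $A_n$. No result of \cite{EP22} or \cite{BEF23} enters the proof.
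\end{rem}

\begin{rem}
Several ingredients are borrowed. Building covers with a $p$-th power term that the derivative does not see, and removing tame ramification by a cyclic base change, are Abhyankar's methods \cite{Abh57,Abh92}; see also Muskat and Pries \cite{MP09}. Twisting the base change by a constant in order to retain $S_n$ is the idea of \cite[\S 2]{EP22}, and Proposition \ref{prop:twist} is a version of it phrased through the discriminant. Rational functions with two branch points, one pole of order $p$ and all other poles tame were studied in general by Das \cite[\S 3]{Das20} over algebraically closed fields, and $w$ is of this kind when $p\nmid n$. For $n=p$, \eqref{eq:f} is Abhyankar's trinomial $X^p-X^2+t$ \cite[\S 20]{Abh92}. For $(p,n)=(3,4)$ it is, up to a change of variables, the quartic of \cite[\S 3]{EP22}. The contribution of this note is the family \eqref{eq:w}, which is defined over $\F_p$ and yields $S_n$ in every degree $n\ge p$ by one short argument.
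\end{rem}

\subsection{Application to the minimal ramification problem}

Let $p$ be odd and let $G$ be a nonempty finite product of symmetric and alternating groups of degrees at least $p$. In \cite[Theorem 2]{EP22}, which extends \cite[Theorem 1.8]{BEF23}, the least number of primes of $\F_q(T)$ that ramify in a geometric $G$-extension is determined. (Geometric means that the constant field is not enlarged.) The CFSG enters that theorem only through its input, namely a geometric realization of each factor that is unramified outside $0,\infty$ and tame over $0$. Propositions \ref{prop:cover} and \ref{prop:twist} supply this input for $S_n$ and $A_n$ respectively, so the CFSG can be removed from that theorem as well.

\section{Removing tame ramification}\label{sec:tame}

From now on $p$ is an odd prime, $q$ is a power of $p$, $n\ge p$ and $k=\overline{\F}_q$. The Galois group of a separable polynomial of degree $n$ is viewed as a subgroup of $S_n$ through its action on the roots. Our reference for function fields is \cite{Sti09}. Ramification indices do not change under extension of the constants, so they may be computed over $k$.

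\begin{lem}[{Abhyankar's lemma \cite[Theorem 3.9.1]{Sti09}}]\label{lem:abh}
Let $F_1,F_2$ be finite separable extensions of a function field $F$ over $\F_q$, and let $Q$ be a place of $F_1F_2$. Let $r_i$ be the ramification index over $F$ of the restriction of $Q$ to $F_i$. If $p\nmid r_1$, then the ramification index of $Q$ over $F$ is $\mathrm{lcm}(r_1,r_2)$.
\end{lem}

\begin{prop}\label{prop:twist}
Let $f\in\F_q[t][X]$ be any separable polynomial of degree $n$ in $X$ with $\Gal(f/k(t))=S_n$. Suppose that its splitting field $K/\F_q(t)$ is unramified outside $0,\infty$, and that the ramification index over $0$ is an even number $r$ prime to $p$. Then there is $\delta\in\F_q^\times$ such that for every $b\in\F_q^\times$ the splitting field $K_b$ of $f(bT^r,X)$ over $\F_q(T)$ has the following properties.
\begin{enumerate}
\item[(i)] $K_b/\F_q(T)$ is unramified outside $\infty$.
\item[(ii)] $\Gal(K_b/\F_q(T))$ is $A_n$ if $\delta b$ is a square in $\F_q$, and $S_n$ otherwise. In both cases $\Gal(K_bk/k(T))=A_n$.
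\end{enumerate}
\end{prop}

\begin{proof}
Embed $\F_q(t)$ in $\F_q(T)$ by $t=bT^r$, so that $K_b=K\F_q(T)$.

{\bf (i).} A place of $\F_q(T)$ other than $0,\infty$ lies over a place of $\F_q(t)$ other than $0,\infty$, so it is unramified in $K_b$. Both $K$ and $\F_q(T)$ have ramification index $r$ over $t=0$, and by Lemma \ref{lem:abh} so does $K_b$. Hence $T=0$ is unramified in $K_b$ too.

{\bf (ii).} The extension $k(T)/k(t)$ is cyclic, so $\Gal(f/k(T))$ is a normal subgroup of $S_n$ with cyclic quotient. It therefore contains the commutator subgroup $A_n$, and so does the larger group $\Gal(f/\F_q(T))$. Each of these two groups is thus $A_n$ or $S_n$ according as $\Disc(f)$ is or is not a square in the ground field.

Since $\sqrt{\Disc(f)}\in K$, every monic irreducible polynomial other than $t$ divides $\Disc(f)$ to an even power. The power of $t$ must be odd, because $\Gal(f/k(t))=S_n$ implies that $\Disc(f)$ is not a square in $k(t)$. So for some $\delta\in\F_q^\times$ and $u\in\F_q[t]$, independent of $b$,
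\[
\Disc(f)=\delta\, t\,u(t)^2=\delta b\,\bigl(T^{r/2}u(bT^r)\bigr)^2.
\]
This is a square in $k(T)$, and it is a square in $\F_q(T)$ exactly when $\delta b$ is a square in $\F_q$.
\end{proof}

The other half of the argument is the following proposition, proved in section \ref{sec:cover}.

\begin{prop}\label{prop:cover}
Let $f$ and $r$ be given by \eqref{eq:f} and \eqref{eq:table}. Then $f$ is separable of degree $n$ in $X$, and $\Gal(f/k(t))=S_n$. Its splitting field is unramified outside $0,\infty$ and has ramification index $r$ over $0$.
\end{prop}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:explicit}]
In each row of \eqref{eq:table} the number $r$ is even and prime to $p$. By Proposition \ref{prop:cover} we may therefore apply Proposition \ref{prop:twist} to \eqref{eq:f}. This gives Theorem \ref{thm:explicit}, and with it Theorem \ref{thm:main}.
\end{proof}

\section{The two-point cover: proof of Proposition \ref{prop:cover}}\label{sec:cover}

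Let $w$ be the function \eqref{eq:w}. We have $a\neq0$, and $e-m\le 2<p$ because $e=2$ when $m=0$. So $w$ has a pole of order $p$ at $\infty$, a pole of order $m$ at $1$ if $m>0$, and no other poles. In particular $\deg w=n$. Since $m\equiv n$,
\begin{equation}\label{eq:der}
w'=\frac{X^{e-1}\bigl(e+(n-e)X\bigr)}{(1-X)^{m+1}}\neq0.
\end{equation}
The polynomial $f$ has degree $n$ in $X$, and a root $x$ of it satisfies $t=w(x)$. Hence $k(t,x)=k(x)$ is separable of degree $n$ over $k(t)$. Thus $f$ is separable and irreducible over $k(t)$, and $\Gamma=\Gal(f/k(t))$ is transitive.

We read off the inertia groups from the fibers of $w$ by the following standard lemma, a form of Abhyankar's Cycle Lemma (cf.\ \cite{Abh92} and \cite[\S 2]{BEF23}).

\begin{lem}\label{lem:cycle}
Let $I\leqslant\Gamma$ be an inertia group over $\beta\in\mathbb P^1(k)$, and let $d_1,\ldots,d_s$ be the multiplicities of the points of $w^{-1}(\beta)$.
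\begin{enumerate}
\item[(i)] If all $d_i$ are prime to $p$, then $I$ is generated by a permutation of cycle type $(d_1,\ldots,d_s)$.
\item[(ii)] If $d_1=p$ and the other $d_i$ are prime to $p$, then $I$ contains a $p$-cycle.
\end{enumerate}
\end{lem}

\begin{proof}
As $k$ is algebraically closed, $I$ is also a decomposition group, so its orbits on the roots have lengths $d_1,\ldots,d_s$. It has a normal Sylow $p$-subgroup $P$ with $I/P$ cyclic \cite[Proposition 3.8.5]{Sti09}. By normality, the $P$-orbits inside one $I$-orbit have a common length, which is a power of $p$. So $P$ fixes pointwise every $I$-orbit of length prime to $p$. In (i) this gives $P=1$, and $I$ is cyclic. In (ii) it shows that $P$ is a nontrivial $p$-group moving only $p$ letters.
\end{proof}

\subsection{Ramification}\label{sec:ram}

Apart from poles, the ramification points of $w$ are the roots of $w'$ in $k$. We check that $w$ vanishes at each of them, and find the order of vanishing. Note that a zero of $w$ which is a simple root of $w'$ has order exactly $2$, and that $c^p=c$ for $c\in\F_p$.

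\begin{enumerate}
\item[A.] Here $w'=2X/(1-X)^m$. Its only root is $0$, a double zero of $w$.
\item[B.] The only root of $w'$ is the simple root $c=1/(1-n)\neq1$. Since $(1-c)^{-1}=1-1/n$, we get $w(c)=c\bigl((1-1/n)^m-a\bigr)=0$. So $c$ is a double zero of $w$.
\item[C.] The roots of $w'$ are $0$ and the simple root $c=3/2\neq0,1$. The first is a triple zero of $w$, as $p>3$. Since $(1-c)^{-1}=-2$, we get $w(c)=c\bigl(\frac94(-2)^m-a\bigr)=0$. So $c$ is a double zero of $w$.
\item[D.] The only root of $w'$ is $0$. It is a zero of order $4$ of $w=X^3\bigl((1-X)^{-m}-1\bigr)=mX^4+\cdots$.
\end{enumerate}

By Lemma \ref{lem:cycle}(i), the splitting field of $f$ is unramified outside $0,\infty$, and an inertia group over $0$ has a generator $\sigma$ which is a transposition in cases A and B, the product of a transposition and a disjoint $3$-cycle in case C, and a $4$-cycle in case D. In every case $\sigma$ is odd and has order $r$.

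\subsection{Primitivity}\label{sec:prim}

Suppose that $\Gamma$ is imprimitive. Then there is a field strictly between $k(t)$ and $k(x)$, so by L\"uroth's theorem $w=g\circ h$ with $g,h\in k(X)$ of degree greater than $1$. In particular $n$ is not prime, and so $m>0$. After adjusting $g$ and $h$ by a linear fractional transformation we may assume that $h(\infty)=\infty$. The set $\{1,\infty\}=h^{-1}(g^{-1}(\infty))$ of poles of $w$ consists of either two fibers of $h$ or one.

If it consists of two fibers, then $h=\lambda(X-1)^d+\mu$ with $\lambda,\mu\in k$ and $d>1$. Now $d$ divides the order $p$ of the pole of $w$ at $\infty$. So $d=p$ and $h'=0$, which contradicts $w'\neq0$.

If it is a single fiber, then $\infty$ is the only pole of $g$. So $g$ is a polynomial, and its degree divides both pole orders $p$ and $m$ of $w$. It follows that $\deg g=p$, that $h$ has a simple pole at $\infty$, and that we are in case A with $m\ge p$. Therefore
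\[
g'(h)\,h'=w'=\frac{2X}{(1-X)^m}
\]
vanishes at $\infty$. But $h'$ does not vanish at $\infty$, since the pole of $h$ there is simple. Neither does $g'(h)$, since $g'$ is a nonzero polynomial and $h(\infty)=\infty$. This contradiction shows that $\Gamma$ is primitive.

\subsection{The Galois group}

In cases A, B and C the element $\sigma^3\in\Gamma$ is a transposition. In case D the poles of $w$ have orders $p=3$ and $m\equiv1$, so $\Gamma$ contains a $3$-cycle by Lemma \ref{lem:cycle}(ii). A primitive subgroup of $S_n$ containing a transposition or a $3$-cycle contains $A_n$ \cite[Theorem 13.3]{Wie64}. Since $\sigma$ is odd, $\Gamma=S_n$. Together with subsection \ref{sec:ram}, this proves Proposition \ref{prop:cover}.\qed

\end{document}
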